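\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\boldsymbol\varepsilon}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
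\newcommand{\fz}{\mathfrak z}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\OCap}{\mathrm{Cap}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Res}{Res}

\title{Virasoro Constraints for Families of Orbifold Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every projective family of nodal effective orbifold curves with relative sections, we construct operators that satisfy the Virasoro relations and annihilate the relative Gromov--Witten potential, which takes values in the cohomology or Chow ring of the base. For a single smooth curve this is the theorem of Hu, Jin, Ke, Lu, Tseng and Wu. Over a base of positive dimension the operators acquire higher corrections. These come from an explicit sequence of commuting local operators, and we show that this sequence generates all local constraints valid for every family.
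\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Setting, main theorems, and reduction}

\section{Introduction}

\subsection{Background}
The Virasoro conjecture of Eguchi--Hori--Xiong \cite{EHX} and Katz attaches to a smooth projective variety differential operators $L_n$, $n\ge-1$, with
\[
[L_k,L_l]=(k-l)L_{k+l},
\]
and predicts that they annihilate its descendant potential. The semisimple case is due to Givental and Teleman \cite{Giv,Tel}. The case of curves, including their relative theory, is due to Okounkov and Pandharipande \cite{OP3}. Jiang and Tseng \cite{JT} formulated the conjecture for orbifolds. Hu, Jin, Ke, Lu, Tseng and Wu \cite[Theorem~1.1]{HJ} proved it for smooth effective orbifold curves, relative to any set of ordinary points. Since then, Guo, Wu and You \cite{GWY} have constructed relative operators for smooth pairs of any dimension, and Liu and Wang \cite{LW} have announced a proof for all smooth projective varieties.

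These results concern a fixed target. When the target moves in a family over a base $B$, its invariants become classes on $B$. For curves, such theories appear in \cite{FP,PT}. The numerical constraints govern only the degree zero part of these classes, and their direct analogue is false in higher degree (Remark~\ref{rmk:example}).

In this paper we find the Virasoro operators for families of orbifold curves, singular fibers allowed, and prove the corresponding constraints.

\subsection{Families of orbifold curves}
Let $B$ be a separated Deligne--Mumford stack of finite type over $\C$. A \emph{family} consists of a flat proper family $\pi:C\to B$ of connected nodal curves of genus $g$, disjoint sections $p_1,\dots,p_{s+m}$ through the smooth locus, and orders
\[
1\le r_1,\dots,r_s<\infty,\qquad r_{s+1}=\dots=r_{s+m}=\infty .
\]
The target is the root stack $\cC=C[\sqrt[r_1]{p_1},\dots,\sqrt[r_s]{p_s}]$, relative to $Q=\{p_{s+1},\dots,p_{s+m}\}$. No stability condition is imposed. We write $\phi_{i,a}$, $0<a<r_i$, for the twisted sector of age $a/r_i$ at $p_i$, $i\le s$.

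Throughout, $H^*$ denotes either singular cohomology or the operational Chow ring, with complex coefficients. We have the Gysin map $\pi_*:H^*(C)\to H^*(B)$ and the divisor classes
\[
w=-c_1(K_\pi),\qquad D_i=[p_i],\qquad\text{with}\qquad D_iD_j=\delta_{ij}wD_i ,
\]
where $K_\pi$ is the relative dualizing sheaf. We assume that some divisor class $\omega$ has $\pi_*\omega=1$. This holds if $\pi$ is projective or if $s+m>0$.

An \emph{expansion} over $B'\to B$ is a family of pointed nodal curves over $B'$ with a map to $C\times_BB'$ which, on each geometric fiber, contracts chains of rational curves inserted at nodes and at points of $Q$. It is \emph{nodal} if no chains are inserted at $Q$. Knudsen's stabilization \cite{Kn} of the diagonal in $C\times_BC$ is a nodal expansion $\pi^\sharp:C^\sharp\to C$. It has a contraction $\rho:C^\sharp\to C$ and a section $\sigma$ through the smooth locus with $\rho\sigma=\mathrm{id}$. This section may meet the $p_i$, and we also write $\sigma$ for its divisor class. If $\pi$ is smooth, then $C^\sharp=C\times_BC$ and $\sigma$ is the diagonal.

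\subsection{Relative Gromov--Witten classes}
Fix $d\ge0$ and partitions $\bet=(\eta^1,\dots,\eta^m)$ of $d$. Let $\mathrm{pr}:\bM\to B$ be the moduli space of possibly disconnected relative stable maps of degree $d$ to the fibers of $\cC/Q$, with unordered profiles $\bet$. For $\gamma_j\in H^*(C)$ or $\gamma_j=\phi_{i,a}$, put
\[
\Big\langle\prod_j\tau_{k_j}(\gamma_j)\,\Big|\,\bet\Big\rangle_d
=\mathrm{pr}_*\Big(\prod_j\bar\psi_j^{k_j}\ev_j^*\gamma_j\cdot[\bM]^{\vir}\Big)\in H^*(B).
\]
We sum over the genus of the domain; the sum is finite for dimension reasons. The classes $\bar\psi_j$ are the coarse cotangent classes, and all normalizations are those of \cite{HJ}.

An \emph{input} is a sequence $\bt=(t_k)_{k\ge0}$, where $t_k$ is a combination of classes on $C$ whose coefficients are formal variables of the same parity. The potential is
\[
Z_d^{\cC/Q}[\bet](\bt,\bx)=\Big\langle\exp\Big(\sum_k\tau_k(t_k)+\sum_{k,i,a}x_k^{i,a}\tau_k(\phi_{i,a})\Big)\,\Big|\,\bet\Big\rangle_d .
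\]
We often abbreviate it to $Z$, and we make odd classes even by means of auxiliary odd variables.

In general the diagonal of $C$ has no K\"unneth decomposition over $B$, so we must say on which space our operators act. Consider systems of graded symmetric $H^*(B')$-multilinear brackets $\langle\prod\tau_{k_j}(\gamma_j)\rangle\in H^*(B')$, one for each nodal expansion over each base $B'\to B$, with the following two properties.
\begin{enumerate}[label=(F\arabic*)]
\item The brackets commute with base change, and do not change when the insertions are pulled back to a further nodal expansion.
\item On $C$, and likewise on each of its nodal expansions,
\[
\langle\tau_k(\gamma)\cdots\rangle=\pi_*\big(\gamma\cdot\langle\tau_k(\sigma)\,\rho^*(\cdots)\rangle\big).
\]
\end{enumerate}
The \emph{Fock space} $\cF$ is the space of generating series $F(\bt,\bx)$ of such systems. We will see that $Z\in\cF$. For a single smooth curve, in cohomology, the K\"unneth formula identifies $\cF$ with the usual space of power series in the descendant variables.

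\subsection{Virasoro operators}\label{ss:operators}
The operators are built in three steps.

\subsubsection*{Local operators}
For the moment let $w$, $t_k$ and $x_k^a$ be independent variables, and put
\[
u_k=w\frac{\partial}{\partial t_k},\qquad \partial_k^a=\frac{\partial}{\partial x_k^a}\qquad(k\ge0).
\]
A \emph{local operator} is a collection $\sS=(\sS^{(r)})_{1\le r\le\infty}$ of normally ordered differential operators of the following kind. The operator $\sS^{(r)}$ is a power series in the $t_k$ and $x_k^a$, $0<a<r$, whose coefficients are polynomials in $w$, $u_k$ and $\partial_k^a$. There are no variables $x_k^a$ for $r=\infty$. All the $\sS^{(r)}$, written in this way, must agree modulo $w$. Local operators form an algebra under composition.

Let $r<\infty$. Put $(b)_j=\Gamma(b+j)/\Gamma(b)$ and
\[
\cS(z)=\frac{e^{z/2}-e^{-z/2}}{z},\qquad
\varphi=\zeta^r-w\log\zeta,\qquad
\partial_\varphi=\frac{\zeta}{r\zeta^r-w}\,\partial_\zeta .
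\]
Functions of $\zeta$ are expanded at $\zeta=\infty$, and $\Res$ is the coefficient of $d\zeta/\zeta$. Let $c_0(z)=1$ and $c_a(z)=z/(wz+a)$ for $0<a<r$. Define
\begin{gather*}
\xi_a(z)=\sum_{k}\xi_{k,a}z^{k+1}=c_a(z)\sum_{j\in\Z}\frac{z^j\zeta^{rj+a}}{(1+(wz+a)/r)_j}\qquad(0\le a<r),\\
\xi^{k,0}=(-\partial_\varphi)^{k+1}\frac{1}{r\zeta^r-w},\qquad
\xi^{k,a}=(-\partial_\varphi)^{k+1}\frac{r\zeta^{r-a}}{r\zeta^r-w}\qquad(0<a<r),
\end{gather*}
and
\begin{equation}\label{eq:y}
y=\zeta^r-\sum_{k\ge0}\big(\xi_{k-1,0}\,t_k+w\,\xi^{k,0}u_k\big)
-w\sum_{k\ge0}\sum_{a=1}^{r-1}\big(\xi_{k-1,a}\,x_k^a+\xi^{k,a}\partial_k^a\big).
\end{equation}
With $\zeta_\pm=e^{\pm wz\partial_\varphi/2}\zeta$, set
\begin{equation}\label{eq:P}
\sum_{k\ge-1}\sP_k^{(r)}z^k=
\Res\ \frac{\sqrt{\partial_\varphi\zeta_+\cdot\partial_\varphi\zeta_-}}{\zeta_--\zeta_+}\
\no{\exp\big(z\,\cS(wz\partial_\varphi)\,y\big)}\ d\varphi ,
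\end{equation}
where the square root has leading term $\partial_\varphi\zeta$. By Lemma~\ref{lem:first}, the coefficients of $\sP_k^{(r)}$ are polynomial in $w$, and the constant term in $w$ does not depend on $r$. We call this constant term $\sP_k^{(\infty)}$. Thus each $\sP_k$ is a local operator.

\subsubsection*{Action on the Fock space}
Given a local operator $\sS$ and a family, put
\begin{equation}\label{eq:SC}
\sS_C=\sS^{(1)}+\sum_{i=1}^{s+m}D_i\,\frac{\sS^{(r_i)}-\sS^{(1)}}{w},
\end{equation}
where $\sS^{(r_i)}$ acts on the variables $x_k^{i,a}$. For $F\in\cF$ and $\gamma\in H^*(C)$, define
\begin{equation}\label{eq:action}
\sS\cdot F=\sS_C\,F(\rho^*\bt+\be\sigma,\bx)\big|_{\be=0},\qquad
\sS(\gamma)F=\pi_*\big(\gamma\cdot(\sS\cdot F)\big).
\end{equation}
Here $F$ is evaluated on $C^\sharp\to C$, so $\sS\cdot F$ has coefficients in $H^*(C)$. The $\be=(\varepsilon_k)$ are new variables, $u_k$ acts as $\partial/\partial\varepsilon_k$, and $t_k,w,D_i$ act by cup product. In other words, $u_k$ inserts $\tau_k$ at a moving point of $C$. By (F2), $u_k(\gamma)$ is the derivative in the direction $\tau_k(\gamma)$.

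\subsubsection*{The operators $\bL_n$}
A \emph{splitting} is a finite-dimensional graded subalgebra $\fa\subset H^*(C)$ with $1\in\fa$ and $\pi_*\fa=0$, together with a homogeneous basis $\gamma_\mu$ of $\fa$ and classes $\gamma^\mu$ such that $\pi_*(\gamma_\mu\gamma^\nu)=\delta_{\mu\nu}$. Every input then decomposes as $\bt=\bt'+\bt''$ with $\bt'=\sum_\mu\pi_*(\bt\gamma^\mu)\gamma_\mu$. There are three basic examples.
\begin{enumerate}[label=(S\arabic*)]
\item For any family: $\fa=\C$, with dual class $\omega$.
\item If $Q\neq\varnothing$: the same with $\omega=D_{s+1}$, so that $\bt'=p_{s+1}^*\bt$.
\item For a single smooth curve, with symplectic basis $\alpha_j,\beta_j$ of $H^1(C)$: $\fa$ is spanned by $1$ and the $\beta_j$, and the dual classes lie in the span of $\omega$ and the $\alpha_j$.
\end{enumerate}
Let $\cF_0\subset\cF$ consist of the series independent of $\bt'$. Let $\theta_k=\sum_\mu\theta_k^\mu\gamma_\mu$, $k\ge0$, with new variables $\theta^\mu_k$. We show in Proposition~\ref{prop:angle} that the $\sP_k(\gamma)$ commute, and that
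\begin{equation}\label{eq:Theta}
\Theta:\cF\to\cF_0[[\theta]],\qquad
\Theta F=\exp\Big(\sum_{k\ge0}\sP_{k+1}(\theta_k)\Big)F\,\Big|_{\bt'=0}
\end{equation}
is bijective. The $\theta_k^\mu$ therefore act on $\cF$. For (S2) and (S3) they act as multiplication by explicit series in $\bt'$, determined by the inversion
\begin{equation}\label{eq:inversion}
v=y+\sum_{k\ge0}\theta_k\frac{y^k}{k!}
\quad\Longleftrightarrow\quad
y=v-\sum_{k\ge0}t'_k\frac{v^k}{k!}.
\end{equation}
For $n\ge-1$ we define
\begin{equation}\label{eq:L}
\bL_n=-\sum_{k\ge0}\sum_\mu f_{n,k}^\mu\,\sP_{k+1}(\gamma_\mu),
\qquad
\sum_{k,\mu}f_{n,k}^\mu\gamma_\mu\frac{y^k}{k!}=\Big(y+\sum_{k\ge0}\theta_k\frac{y^k}{k!}\Big)^{n+1}.
\end{equation}
These operators depend neither on $d$ nor on $\bet$.

\subsection{Main theorems and proof strategy}

\begin{thm}\label{thm:main}
For every family and every splitting, the following hold.
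\begin{enumerate}[(i)]
\item $[\bL_k,\bL_l]=(k-l)\bL_{k+l}$ for all $k,l\ge-1$.
\item $\bL_nZ_d^{\cC/Q}[\eta^1,\dots,\eta^m]=0$ for all $n\ge-1$, all $d$ and all $\eta^1,\dots,\eta^m$.
\item For a single smooth curve with the splitting \textup{(S3)}, $\bL_n$ is the operator $L_n$ of \cite[\S1.4]{HJ}.
\end{enumerate}
\end{thm}

Thus \cite[Theorem~1.1]{HJ} is the case of a smooth curve over a point. Theorem~\ref{thm:main} applies, for instance, to the universal curve over $\bM_{g,s+m}$, with arbitrary insertions. As for a fixed curve, the constraints remove all descendants of the identity.

\begin{cor}\label{cor:determine}
For the splitting \textup{(S1)}, restriction to $\bt'=0$ is a bijection from the common kernel of the $\bL_n$ onto $\cF_0$.
\end{cor}

Part (ii) follows from a stronger statement, which holds before integration over the fibers. That statement has a converse.

\begin{thm}\label{thm:all}
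For a local operator $\sS$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\sS$ is a polynomial in $\sP_1,\sP_2,\dots$ with complex coefficients.
\item For every family, degree and relative condition, $\sS\cdot Z$ is pulled back from $B$.
\item For every family, degree and relative condition, $\sS(1)Z=0$.
\end{enumerate}
Such an operator is determined by its reduction modulo $w$.
\end{thm}

So there are no further universal local constraints, and all the corrections in \eqref{eq:P} are forced.

\begin{rmk}\label{rmk:example}
At $\bt=0$, formula \eqref{eq:P} gives
\[
\sP_1^{(1)}=u_0,\qquad \sP_2^{(1)}=u_1+wu_0,\qquad
\sP_3^{(1)}=u_2+\tfrac32wu_1+\tfrac12w^2u_0-\tfrac1{24}w^2 .
\]
Let $s=m=0$. For a fixed curve, $L_1$ says that $2\langle\tau_2(1)\rangle_d+3\langle\tau_1(w)\rangle_d=0$. In a family, put $\kappa_1=\pi_*w^2$. Since $\langle\tau_0(w^2)\rangle_d=(d-\frac1{24})\kappa_1\langle\ \rangle_d$, the equation $\sP_3(1)Z=0$ gives
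\[
2\langle\tau_2(1)\rangle_d+3\langle\tau_1(w)\rangle_d=\big(\tfrac18-d\big)\,\kappa_1\,\langle\ \rangle_d .
\]
Here $\langle\ \rangle_d>0$ counts unramified covers. The uncorrected constraint therefore fails over $\mathcal M_g$, $g\ge3$, in every degree.
\end{rmk}

\noindent\textbf{Proof strategy.}
As in \cite{HJ}, we reduce to the orbifold caps. In a family, the normal bundle of a section plays the role of the equivariant parameter, so the equivariant caps are needed. We first turn the image of a marking into a section of a new family, as in the rigidification lemma of \cite{MP}. Induction on the number of markings then shows that the potential decomposes according to the irreducible characters of the symmetric group. (For a fixed curve, a different reduction of descendants to Hurwitz numbers is given in \cite{NSS}.) On each summand, insertions at the moving point are computed by a cap. It is then enough to show that the cap potentials are eigenvectors of the $\sP_k$, with eigenvalues independent of $r$ and $w$.

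We deduce this from the equivariant cap formula \cite[Theorem~4.1]{HJ}, which builds on \cite{OP3,J}. We do not use the Virasoro theorems of \cite{OP3,HJ}. For $r=1$, the operator \eqref{eq:P} is, up to normalization, the vertex operator introduced by Oblomkov, Okounkov and Pandharipande \cite{OOP} for the stationary Gromov--Witten/pairs correspondence, and the eigenvalue equation is essentially their one-leg computation. Our proof for all $r$ uses the dressing operator of \cite{OP2} in the form given by Takasaki \cite{Ta}.

Finally, a Wick-type formula shows that the $\sP_k(\gamma)$ commute. In the variables $\theta$, the $\bL_n$ become vector fields, and the Virasoro relations can be read off.

\begin{rmk}
All curves in this paper have trivial generic stabilizer. Families of gerbes are not treated.
\end{rmk}

\subsection{Organization of the paper}
Section~\ref{sec:reduction} contains the reduction to the caps. Part~\ref{part:cap} proves the eigenvalue equations. Part~\ref{part:proofs} computes commutators on the Fock space and proves the main theorems. The dressing calculation is in Appendix~\ref{app:dressing}.

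\section{Degeneration and reduction}\label{sec:reduction}

The goal of this section is Proposition~\ref{prop:reduction}, which transfers an eigenvalue equation from the caps to any family.

\subsection{The degeneration formula in families}
We use the construction of Abramovich and Fantechi \cite{AF} over the base $B$. Let $\mathfrak T$ be the stack of expansions \cite{ACFW}, twisted to order $d!$ at all nodes and relative points. It is flat over $B$. Let $\mathfrak K\to\mathfrak T$ be the stack of transversal twisted stable maps to the universal target. It has a perfect obstruction theory relative to $\mathfrak T$, compatible with base change in $\mathfrak T$. The moduli space $\bM$ is the open substack of $\mathfrak K$ with finite automorphism groups, and it is proper over $B$. Flat pullback followed by virtual pullback \cite{Man,Kh} defines $[\bM]^{\vir}$ as a bivariant class for $\bM\to B$. In particular, the brackets commute with base change.

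For $1\le r\le\infty$, let $\OCap_r$ be $\PP^1$ with a point of order $r$ at $0$ and a relative point at $\infty$. Thus $\OCap_\infty$ is the tube. We always use its $\C^*$-equivariant theory, with coarse tangent weight $w$ at $0$. Equivalently, we use the associated family over $\PP^N$ and let $N\to\infty$. Its invariants are polynomials in $w$. For a partition $\mu$, put $\fz(\mu)=|\mathrm{Aut}\,\mu|\prod_j\mu_j$.

\begin{lem}\label{lem:deg}
Let $p$ be one of the sections, of order $1\le r\le\infty$. Let $Z^{p}[\mu]$ be the potential of the family in which $p$ is made relative, with profile $\mu$. Then
\[
Z(\bt+\be[p])=\sum_{\mu\vdash d}\fz(\mu)\,Z^{p}[\mu](\bt)\cdot Z^{\OCap_r}[\mu]\big(p^*\bt+\be[0]\big).
\]
In the last factor the equivariant parameter is $p^*w$, and the twisted variables or the relative condition originally at $p$ are placed at $0$.
\end{lem}

\begin{proof}
Blow up $p\times\{0\}$ in $C\times\mathbb A^1$ and take the strict transforms of the sections. Lift $\bt$ by pullback, and lift $[p]$ to its strict transform. This family over $B\times\mathbb A^1$ restricts to $C$ over $1$ and to $C\cup_p\PP(N_p\oplus\mathcal O)$ over $0$, so the two restrictions have the same invariants. The new component is the $\OCap_r$-bundle associated with the normal bundle $N_p$.

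It remains to apply the splitting theorem of \cite{Li} and \cite[Section~5]{AF}, with $B$ in place of a point, as in \cite{PT}. The proof in \cite{AF} applies for the following reason. The two normal bundles at the new node are dual. Hence the stack of expansions is the product of the stack for the other nodes and sections with the stack used in \cite{AF} for one node. The proof decomposes the fundamental cycle of the second factor, which does not involve $B$. It then glues maps along the splitting node and compares obstruction theories through the normalization sequence. Both steps are carried out relative to the stack of expansions. The gluing divisor is $B$ itself, so no K\"unneth decomposition is needed.
\end{proof}

\subsection{Rigidification}
Let $C'\to C$ be Knudsen's stabilization of the diagonal together with the sections $Q$. It is obtained from $C^\sharp$ by blowing up the loci $\sigma\cap p_i$ for $p_i\in Q$. It is an expansion of $C$. Its tautological section $\sigma'$ is disjoint from the lifts $p'_i$ of $Q$, and has normal class $w-\sum_{p_i\in Q}D_i$. Since contraction and stabilization are inverse operations \cite{Kn}, we have the following.
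\begin{itemize}
\item[(K)] An expansion of $C$ with a section avoiding the nodes and relative points is the same as an expansion of $C'$. One contracts the exceptional components that miss the section. Likewise, a nodal expansion of $C$ with a section avoiding the nodes is the same as a nodal expansion of $C^\sharp$.
\end{itemize}

\begin{lem}\label{lem:rigid}
The Gromov--Witten brackets satisfy \textup{(F2)}. They also satisfy the same identity with $(C',\sigma')$ in place of $(C^\sharp,\sigma)$.
\end{lem}

\begin{proof}
Consider first $C'$. Let $\mathfrak U\to\mathfrak T$ be the complement of the nodes and relative points in the coarse universal target. By (K), $\mathfrak U$ is the stack of twisted expansions of $C'$. So the moduli space $\bM'$ for $C'$ is the locus with finite automorphism groups in $\mathfrak K\times_{\mathfrak T}\mathfrak U$, with the pulled-back obstruction theory.

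By transversality, the first marking maps into $\mathfrak U$. It defines a section $\iota$ of the smooth curve $\mathfrak K\times_{\mathfrak T}\mathfrak U\to\mathfrak K$, whose image is the Cartier divisor $\ev_1^{-1}(\sigma')$. As $\iota$ is a closed immersion, it preserves automorphism groups. Hence it identifies $\bM$ with $\ev_1^{-1}(\sigma')\subset\bM'$. On the open neighborhood $\bM\times_{\mathfrak T}\mathfrak U$ of this divisor, the virtual class over $B$ is the smooth pullback of $[\bM]^{\vir}$. Therefore, as classes over $B$,
\[
\iota_*[\bM]^{\vir}=\ev_1^*\sigma'\cdot[\bM']^{\vir}.
\]
The map $\iota$ respects the cotangent lines and the evaluation maps to $C$. Its composite with the projection $\bM'\to C$ to the base is $\ev_1$. The projection formula gives the claim.

For $C^\sharp$, contract the chains at $Q$ in the coarse universal target, take $\mathfrak U$ to be the smooth locus, and repeat the argument.
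\end{proof}

For $\lambda\vdash d$, let $\chi^\lambda$ be the irreducible character, and put $\chi^\lambda[\bet]=\prod_j\chi^\lambda_{\eta^j}/\fz(\eta^j)$.

\begin{prop}\label{prop:diagonal}
Suppose that $s=0$.
\begin{enumerate}[(i)]
\item If $m\ge1$, there are unique series $Z_\lambda$ with $Z_d[\bet]=\sum_{\lambda\vdash d}\chi^\lambda[\bet]Z_\lambda$ for all $\bet$.
\item The brackets do not change when the insertions are pulled back to an expansion.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness holds because the character table is invertible. We prove the rest for all families at once, by induction on the number of insertions.

Without insertions, the virtual dimension over $B$ is the degree of the branch divisor away from the nodes and relative points. This divisor is effective \cite{FaP}. So only virtual dimension zero contributes, and the bracket is a number. By base change it can be computed on a smooth curve, where it is the Hurwitz number \cite{OP1}
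\begin{equation}\label{eq:burnside}
\sum_{\lambda\vdash d}\Big(\frac{\dim\lambda}{d!}\Big)^{2-2g-m}\chi^\lambda[\bet].
\end{equation}
Both claims hold in this case.

In general, apply Lemma~\ref{lem:rigid}, and then Lemma~\ref{lem:deg} to $\sigma'$ regarded as a section of order $1$. Writing $e^{\bt}$ for $\exp\sum\tau_k(t_k)$, we get
\[
\big\langle\tau_k(\gamma)e^{\bt}\,\big|\,\bet\big\rangle^{C/Q}
=\sum_{\mu\vdash d}\fz(\mu)\,\pi_*\Big(\gamma\,
\big\langle e^{\rho^*\bt}\,\big|\,\bet,\mu\big\rangle^{C'/Q\cup\sigma'}
\big\langle\tau_k([0])e^{\bt}\,\big|\,\mu\big\rangle^{\OCap_1}\Big),
\]
with equivariant parameter $w-\sum D_i$. The bracket of $C'$ has fewer insertions than the left side. This gives (i).

For (ii), let $\widetilde C\to C$ be an expansion. The class $w-\sum D_i$ pulls back to its analogue on $\widetilde C$. By (K), $\widetilde C'$ is an expansion of the pullback of $C'$. By induction, the class inside $\pi_*$ for $\widetilde C$ is the pullback of the one for $C$. Since $\widetilde C\to C$ has degree one, the pushforwards to the base agree.
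\end{proof}

For $s>0$, Lemma~\ref{lem:deg} splits off the orbifold sections. So (F1) holds for every family, and $Z\in\cF$.

\subsection{Reduction to the orbifold cap}
Define numbers $e_k(\lambda)$ by expanding
\[
e(\lambda,z)=\sum_{i\ge1}e^{z(\lambda_i-i+1/2)}=\sum_{k\ge-1}e_k(\lambda)z^k
\]
at $z=0$, and let $e_k=0$ for $k<-1$. The $e_k$, $k\ge1$, are algebraically independent functions on the set of all partitions \cite[\S0.4]{OP1}. With $|k|=\sum k_j$, put
\[
\Phi_\lambda(\bt)=\sum_{n\ge1}\frac1{n!}\sum_{k_1,\dots,k_n\ge0}\binom{|k|}{k_1,\dots,k_n}e_{|k|-n+2}(\lambda)\,t_{k_1}\cdots t_{k_n},
\qquad V_\lambda^{(\infty)}(\bt;w)=e^{\Phi_\lambda(\bt)/w}.
\]
For $r<\infty$, let $V^{(r)}_\lambda(\bt;w)$ be the matrix element \eqref{eq:V} below. It also depends on the $x_k^a$, which we suppress. In this section we need only that $V^{(1)}_\lambda(0;w)=\dim\lambda/d!$.

\begin{thm}[{\cite[Theorem 4.1]{HJ}}]\label{thm:cap}
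Let $r<\infty$. For an input with restrictions $\bt_0$ and $\bt_\infty$ to the two fixed points,
\begin{equation}\label{eq:cap}
Z^{\OCap_r}[\bet]=\sum_{\lambda\vdash d}\chi^\lambda[\bet]\,V_\lambda^{(r)}(\bt_0;w)\,V_\lambda^{(\infty)}(\bt_\infty;-w).
\end{equation}
\end{thm}

Section~\ref{sec:wedge} explains the translation from the notation of \cite{HJ}. Formula \eqref{eq:cap} also holds for $r=\infty$. To see this, apply Lemma~\ref{lem:deg} to the relative point of $\OCap_1$, use Proposition~\ref{prop:diagonal}(i) for the tube, and divide by the $\lambda$-summand of the cap potential.

The $\lambda$-summand of \eqref{eq:cap} for the input $\bt+\be[0]$ is
\[
U_\lambda^{(r)}(\bt,\be;w)=\frac{V_\lambda^{(r)}(\bt+w\be;w)}{V_\lambda^{(\infty)}(\bt;w)}.
\]
Its coefficients are polynomial in $w$. The same is true of
\[
E_\lambda(\bt,\be;w)=U_\lambda^{(1)}(\bt,\be;w)\big/U_\lambda^{(1)}(\bt,0;w),
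\]
because the denominator has a nonzero scalar constant term. From the definitions,
\begin{equation}\label{eq:Uid}
\begin{gathered}
U_\lambda^{(r)}(\bt,\be;w)=U_\lambda^{(\infty)}(\bt,\be;w)\,U_\lambda^{(r)}(\bt+w\be,0;w),\\
E_\lambda(\bt,\be;0)=U_\lambda^{(\infty)}(\bt,\be;0)=\exp\sum_k\varepsilon_k\frac{\partial\Phi_\lambda}{\partial t_k}.
\end{gathered}
\end{equation}

Now take a family with $s+m\ge1$. Let $Z^\circ_\lambda$ be the series of Proposition~\ref{prop:diagonal} for $C$ relative to all $s+m$ sections. Lemma~\ref{lem:deg} and the orthogonality of characters give
\begin{equation}\label{eq:Zlambda}
Z_d[\bet]=\sum_{\lambda\vdash d}\chi^\lambda[\bet]Z_\lambda,\qquad
Z_\lambda=Z_\lambda^\circ\prod_{i=1}^{s+m}U_\lambda^{(r_i)}(p_i^*\bt,0;p_i^*w).
\end{equation}
The factors with $i>s$ equal $1$. In the same way, if $p$ is a further section through the smooth locus, disjoint from the $p_i$, then
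\begin{align}
Z^\circ_\lambda(\bt+\be D_i)&=Z^\circ_\lambda(\bt)\,U_\lambda^{(\infty)}(p_i^*\bt,\be;p_i^*w),\label{eq:addrel}\\
Z^\circ_\lambda(\bt+\be[p])&=Z^\circ_\lambda(\bt)\,E_\lambda(p^*\bt,\be;p^*w).\label{eq:addord}
\end{align}

\begin{prop}\label{prop:reduction}
Let $\sS$ be a local operator, $\lambda$ a partition and $b\in\C[w]$. Suppose that $\sS^{(r)}V_\lambda^{(r)}=b(w)V_\lambda^{(r)}$ for all $1\le r\le\infty$. Then, for every family with $s+m\ge1$,
\[
\sS\cdot Z_\lambda=b(w)\,\pi^*Z_\lambda .
\]
\end{prop}

\begin{proof}
We drop $\lambda$ from $U$ and $E$, and put $D=\sum_iD_i$, $\bt_{(i)}=\pi^*p_i^*\bt$ and $w_{(i)}=\pi^*p_i^*w$. Form $C'$ with respect to all $s+m$ sections. On $C'$, the exceptional divisor over $\sigma\cap p_i$ has class $\rho^*D_i-[p'_i]$. Hence the input $\rho^*\bt+\be\sigma$ pulls back to
\[
\rho^*(\bt+\be D)-\be\sum_i[p_i']+\be\sigma' .
\]
The normal classes of $p'_i$ and $\sigma'$ are $w_{(i)}-D_i$ and $w-D$. By Proposition~\ref{prop:diagonal}(ii), we may compute $Z^\circ_\lambda$ on $C'$. Remove $\be\sigma'$ by \eqref{eq:addord}, remove the terms $-\be[p'_i]$ by \eqref{eq:addrel}, descend to $C$, and remove $\be D$ by \eqref{eq:addrel}. Together with \eqref{eq:Zlambda}, this gives $Z_\lambda(\rho^*\bt+\be\sigma)=\pi^*Z^\circ_\lambda(\bt)\cdot\Gamma$, where
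\begin{align*}
\Gamma&=E(\bt+\be D,\be;w-D)\prod_i\Gamma_i,\\
\Gamma_i&=U^{(\infty)}(\bt_{(i)},\be;w_{(i)})\;
U^{(\infty)}(\bt_{(i)}+w_{(i)}\be,-\be;w_{(i)}-D_i)\;
U^{(r_i)}(\bt_{(i)}+\be D_i,0;w_{(i)}).
\end{align*}

Regard $\Gamma$ as a series with coefficients polynomial in the $D_i$. Let $\Gamma^{[0]}$ be its value at $D_j=0$ for all $j$, and $\Gamma^{[i]}$ its value at $D_j=\delta_{ij}w$. The relations $D_iD_j=\delta_{ij}wD_i$ imply
\[
\Gamma=\Gamma^{[0]}+\sum_iD_i\,\frac{\Gamma^{[i]}-\Gamma^{[0]}}{w}.
\]
In the coefficient of $D_i$ we may replace $\bt_{(i)},w_{(i)}$ by $\bt,w$. When $D_j=0$, the first two factors of $\Gamma_j$ cancel and leave $K_j=U^{(r_j)}(\bt_{(j)},0;w_{(j)})$. In $\Gamma^{[i]}$, by \eqref{eq:Uid}, the factor $E$ cancels the second factor of $\Gamma_i$, and the other two multiply to $U^{(r_i)}(\bt,\be;w)$. Therefore
\[
\Gamma=E\prod_jK_j+\sum_iD_i\,\frac{U^{(r_i)}-K^{(r_i)}E}{w}\prod_{j\ne i}K_j .
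\]
Here $E$ and $U^{(r)}$ are evaluated at $(\bt,\be;w)$, and $K^{(r)}=U^{(r)}|_{\be=0}$. Apply \eqref{eq:SC}, and use $D_iK_i=D_iK^{(r_i)}$ and the relations among the $D_i$ again:
\[
\sS_C\Gamma=(\sS^{(1)}E)\prod_jK_j+\sum_iD_i\,\frac{\sS^{(r_i)}U^{(r_i)}-K^{(r_i)}\,\sS^{(1)}E}{w}\prod_{j\ne i}K_j .
\]
At $\be=0$, the hypothesis says that $\sS^{(r)}U^{(r)}=bK^{(r)}$ and $\sS^{(1)}E=b$. So the numerators vanish identically, and $\sS_C\Gamma|_{\be=0}=b\prod_jK_j$. Now use \eqref{eq:Zlambda}.
\end{proof}

\part{The orbifold cap: the operator-formula method}\label{part:cap}

\section{Infinite wedge formalism}\label{sec:wedge}

We recall the notation of \cite{OP2,HJ}.

\subsection{The infinite wedge space}
Take the half-infinite wedge of the space with basis $\underline k$, $k\in\Z+\frac12$. Its charge zero part has a basis $\bv_\lambda$ indexed by partitions, and $\langle0|$ is the covector dual to $\bv_\varnothing$. The matrix unit $E_{ik}$ acts by the normally ordered product $\no{\psi_i\psi_k^*}$. Put
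\[
\cE_n(z)=\sum_ke^{z(k-n/2)}E_{k-n,k}+\frac{\delta_{n,0}}{z\cS(z)},\qquad
\alpha_n=\sum_kE_{k-n,k}.
\]
Then $[\alpha_i,\alpha_j]=i\delta_{i+j,0}$, the operator $\alpha_0$ is the charge, and
\begin{equation}\label{eq:E0}
\cE_0(z)\bv_\lambda=e(\lambda,z)\bv_\lambda,\qquad
\prod_j\alpha_{-\mu_j}\bv_\varnothing=\sum_\lambda\chi^\lambda_\mu\bv_\lambda .
\end{equation}
For $f=\sum f_n\zeta^n$ we write $\alpha[f]=\sum f_n\alpha_n$. Define the current $\jmath$ by $\jmath\,d\varphi=\sum_n\alpha_n\zeta^{-n-1}d\zeta$.

\subsection{Orbifold \texorpdfstring{$A$}{A}-operators}
For $0\le a<r<\infty$, let
\[
A_a(z)=\sum_kA_{k,a}z^{k+1}=c_a(z)\,\cS(rz)^{(wz+a)/r}\sum_{j\in\Z}\frac{(z\cS(rz))^j}{(1+(wz+a)/r)_j}\,\cE_{rj+a}(z).
\]
These are the operators $\widehat A_a(z,w)$ of \cite{HJ}, a rescaling of those of Johnson \cite{J}. The $A_{k,a}$ with $k\ge0$ commute. We set
\begin{equation}\label{eq:V}
V_\lambda^{(r)}(\bt;w)=\langle0|\exp\Big(\sum_{k\ge0}\frac{t_k}{w}A_{k,0}+\sum_{k\ge0}\sum_{a=1}^{r-1}x_k^aA_{k,a}\Big)e^{\alpha_r/r}\,\bv_\lambda .
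\end{equation}

In \cite[Theorem~4.1]{HJ}, the insertions $\tau_k([0])$ and $\tau_k(\phi_a)$ are represented by $A_{k,0}$ and $A_{k,a}$, to the left of $e^{\alpha_r/r}$. The relative condition $\mu$ is the vector $\fz(\mu)^{-1}\prod\alpha_{-\mu_j}\bv_\varnothing$. The insertions $\sum_kz_j^{k+1}\tau_k([\infty])$ act on this vector by a sum over set partitions, in which a block $I$ contributes
\[
(-w)^{|I|-1}\Big(\prod_{j\in I}z_j\Big)z_I^{|I|-2}\cE_0(z_I),\qquad z_I=\sum_{j\in I}z_j .
\]
Only positive powers of the $z_j$ are kept. An input with restrictions $\bt_0,\bt_\infty$ equals $(\bt_0[0]-\bt_\infty[\infty])/w$. By \eqref{eq:E0} and the exponential formula, the generating series is \eqref{eq:cap}.

\section{Eigenvalue equations for the cap}

\subsection{Expansion to first order}
For a polynomial $G$, put $\sP[G]=\sum_{k\ge-1}G^{(k+1)}(0)\sP_k$. Let $v=\zeta^r$, $\fh_k=\sum_{j=1}^k1/j$ and $u_{-1}=t_0$. Define
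\begin{gather*}
y_0=v-\sum_{k\ge0}t_k\frac{v^k}{k!},\qquad
y_1=\sum_{k\ge1}\fh_{k-1}t_k\frac{v^{k-1}}{(k-1)!},\\
J=\sum_{k\ge-1}(k+1)!\,v^{-k-2}u_k,\qquad
\widetilde J=\sum_{k\ge0}(k+1)!\,\fh_{k+1}v^{-k-2}u_k,\\
J_r=\sum_{k\ge0}\sum_{a=1}^{r-1}\Big(\frac{v^{k-1+a/r}}{r\,(a/r)_k}\,x_k^a+(a/r)_{k+1}\,v^{-k-1-a/r}\,\partial_k^a\Big).
\end{gather*}
In this subsection all products are normally ordered.

\begin{lem}\label{lem:first}
Each $\sP_k$ is a local operator. For $r<\infty$ we have
\[
\sP^{(r)}[G]\equiv\sP^{(\infty)}[G]+\frac wr\,\sQ[G]+w\,\sR^{(r)}[G]\pmod{w^2},
\]
where
\begin{align}
\sP^{(\infty)}[G]&=G(-t_0)+t_0G'(-t_0)+\sum_{k\ge0}\partial_v^{k+1}G'(y_0)\big|_{v=0}\,u_k,\label{eq:Pinf}\\
\sQ[G]&=[v^{-1}]\;G''(y_0)\big(y_1J+(\partial_vy_0)\widetilde J-\tfrac12J^2\big),\notag\\
\sR^{(r)}[G]&=-[v^{-1}]\;G''(y_0)\Big(\frac r2J_r^2+\frac{r^2-1}{24r}v^{-2}\Big).\notag
\end{align}
\end{lem}

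\begin{proof}
The coefficient $\sP^{(r)}_k$ has degree at most $k+1$ in $y$ and its derivatives, and $\xi^{l,a}=O(v^{-l-1})$. So each monomial in $t$ and $x$ is accompanied by finitely many terms, and $w\sP_k^{(r)}$ has polynomial coefficients.

The kernel in \eqref{eq:P} equals
\[
-\frac1{wz}\Big(1+\frac{(wz)^2}{12}\{\zeta,\varphi\}+O(w^4)\Big),
\]
and the Schwarzian derivative $\{\zeta,\varphi\}$ is $(1-r^{-2})/(2v^2)$ at $w=0$. Note that $\Res f\,dv=r[v^{-1}]f$. Also $y\equiv y_0$ modulo $w$, and $y_0$ has no negative powers of $v$. Hence the term of order $w^2$ in $\cS(wz\partial_\varphi)$ contributes nothing modulo $w^2$, and
\[
\sP^{(r)}[G]\equiv-\frac1w\Res G(y)\,d\varphi-w\,\frac{r^2-1}{24r}\,[v^{1}]\,G''(y_0)\pmod{w^2}.
\]

Put $\nu=w/r$, so that $d\varphi=(1-\nu/v)\,dv$ and $\xi_{-1,0}=1+\nu/(v-\nu)$. Then the untwisted part of \eqref{eq:y} is $Y-\nu N$, where
\[
Y=v-t_0-\sum_{k\ge1}\xi_{k-1,0}\,t_k,\qquad
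N=\sum_{k\ge-1}(-\partial_\varphi)^{k+1}\Big(\frac1{v-\nu}\Big)u_k .
\]
The series $Y$ has no negative powers of $v$, and its constant term is $-t_0$. From $1/(1+\nu z)_j=(1-\nu z\fh_j+\cdots)/j!$ we get $Y=y_0+\nu y_1+O(\nu^2)$. By induction on $k$,
\[
(-\partial_\varphi)^{k+1}\frac1{v-\nu}=(k+1)!\,v^{-k-2}+\nu\,(k+2)!\,\fh_{k+2}\,v^{-k-3}+O(\nu^2),
\]
so $N\,d\varphi=(J-\nu\,\partial_v\widetilde J+O(\nu^2))\,dv$. The twisted part of $y$ is $-wJ_r+O(w^2)$. Terms linear in the twisted part contain only fractional powers of $v$ and have no residue. Expanding $G$ around $Y$ gives, modulo $w^2$,
\[
-\frac1w\Res G(y)\,d\varphi\equiv G(-t_0)+[v^{-1}]\Big(G'(Y)(J-\nu\,\partial_v\widetilde J)-\frac\nu2G''(y_0)J^2-\frac{wr}2G''(y_0)J_r^2\Big).
\]
Substitute $Y\equiv y_0+\nu y_1$ and integrate the term with $\widetilde J$ by parts.
\end{proof}

\subsection{The eigenvalue equations}
The next proposition is proved in Appendix~\ref{app:dressing}. Its operators act from the right on covectors of bounded energy.

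\begin{prop}\label{prop:dressing}
Let $r<\infty$. There is an invertible operator $\WW$ with $\langle0|\WW=\langle0|$ such that
\begin{align*}
\WW^{-1}A_a(z)\WW&=\alpha[\xi_a(z)]+\delta_{a,0}/z,\\
\WW^{-1}e^{\alpha_r/r}\cE_0(z)e^{-\alpha_r/r}\WW&=\Pi(z).
\end{align*}
Here $\Pi(z)$ is the right side of \eqref{eq:P} with $y$ replaced by $\zeta^r-w\jmath$.
\end{prop}

\begin{thm}\label{thm:eigen}
For all $1\le r\le\infty$, all $k$ and all $\lambda$, we have $\sP_k^{(r)}V_\lambda^{(r)}=e_k(\lambda)V_\lambda^{(r)}$.
\end{thm}

\begin{proof}
Let $r<\infty$. In $\xi_a(z)$, the terms with $rj+a\le0$ contain no positive power of $z$. So for $k\ge0$, $\xi_{k,a}$ is a polynomial in $\zeta$ without constant term. Its degree is $r(k+1)$ if $a=0$ and $rk+a$ otherwise, and its leading coefficient is a nonzero rational number. These polynomials form a basis of $\zeta\C[w][\zeta]$. Write
\[
T=\sum_{k}\frac{t_k}w\,\xi_{k,0}+\sum_{k,a}x_k^a\,\xi_{k,a}=\sum_{n\ge1}T_n\zeta^n .
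\]
By Proposition~\ref{prop:dressing},
\begin{equation}\label{eq:Vdressed}
V_\lambda^{(r)}=\langle0|\,e^{\alpha[T]}\,\WW^{-1}e^{\alpha_r/r}\bv_\lambda .
\end{equation}
Inserting $\Pi(z)$ after $e^{\alpha[T]}$ multiplies this by $e(\lambda,z)$, by \eqref{eq:E0}. On the other hand, a normally ordered operator inserted there acts by $\alpha_{-n}\mapsto nT_n$, $\alpha_0\mapsto0$ and $\alpha_n\mapsto\partial/\partial T_n$. It remains to check that this substitution turns $\zeta^r-w\jmath$ into $y$.

Comparing coefficients of $\zeta^{rj+a}$ shows that $\zeta\partial_\zeta\xi_a(z)=z(r\zeta^r-w)\xi_a(z)$, that is,
\begin{equation}\label{eq:xiode}
\partial_\varphi\xi_a(z)=z\,\xi_a(z).
\end{equation}
The negative modes of $\jmath$ therefore give $\partial_\varphi T=\sum w^{-1}t_k\xi_{k-1,0}+\sum x_k^a\xi_{k-1,a}$. Next, the definitions give $\Res\xi_b(z)\xi^{-1,a}d\varphi=\delta_{ab}$. Integrating by parts with \eqref{eq:xiode}, we get $\Res\xi_b(z)\xi^{k,a}d\varphi=\delta_{ab}z^{k+1}$. For $k\ge0$ the forms $\xi^{k,a}d\varphi$ are $O(\zeta^{-2})d\zeta$, so they are the basis dual to the $\xi_{k,a}$. The positive modes of $\jmath$ therefore give $\sum\xi^{k,0}u_k+\sum\xi^{k,a}\partial_k^a$. This agrees with \eqref{eq:y}.

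For $r=\infty$, write the case $r=1$ as $\sP^{(1)}_kE_\lambda|_{\be=0}=e_k(\lambda)$ and set $w=0$. By \eqref{eq:Uid}, substituting $u_l=\partial\Phi_\lambda/\partial t_l$ in $\sP_k^{(\infty)}$ gives $e_k(\lambda)$. This is the claim, since \eqref{eq:Pinf} has order one.
\end{proof}

\begin{lem}\label{lem:faithful}
If a local operator $\sS$ satisfies $\sS^{(r)}V_\lambda^{(r)}=0$ for all $r$ and all $\lambda$, then $\sS=0$. In particular, the $\sP_k$ commute.
\end{lem}

\begin{proof}
Suppose that $\sS^{(r)}\ne0$ with $r<\infty$. Choose a monomial in $t,x$ of lowest degree with nonzero coefficient $f$. Then $fV_\lambda^{(r)}$ vanishes at the origin for all $\lambda$. By \eqref{eq:Vdressed}, some nonzero polynomial $\tilde f$ in $\alpha_1,\alpha_2,\dots$ has $\langle0|\tilde f\,\WW^{-1}e^{\alpha_r/r}\bv_\lambda=0$ for all $\lambda$. But $\langle0|\tilde f\,\WW^{-1}\neq0$, and the vectors $e^{\alpha_r/r}\bv_\lambda$ form a basis. This is a contradiction.

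Suppose that $\sS^{(\infty)}\ne0$. Divide it by the largest possible power of $w$, apply it to $V_\lambda^{(\infty)}$, divide by $V_\lambda^{(\infty)}$, and set $w=0$. We obtain a nonzero series in $\bt$, with coefficients polynomial in the $u_k$, which vanishes at $u_k=\partial\Phi_\lambda/\partial t_k$ for all $\lambda$. A nonzero coefficient of lowest degree then vanishes at $u_k=e_{k+1}(\lambda)$ for all $\lambda$. This contradicts the algebraic independence of the $e_k$.

The last claim follows by taking $\sS=[\sP_k,\sP_l]$ and using Theorem~\ref{thm:eigen}.
\end{proof}

\part{The Virasoro algebra of a family}\label{part:proofs}

\section{Commutators on the Fock space}

We regard $\sS_C$ as a differential operator with coefficients in
\[
R=\C[w,D_1,\dots,D_{s+m}]/(D_iD_j-\delta_{ij}wD_i).
\]
This ring is free over $\C[w]$. The evaluations $D_j\mapsto0$ and $D_j\mapsto\delta_{ij}w$ embed it in a product of copies of $\C[w]$, and they send $\sS_C$ to $\sS^{(1)}$ and $\sS^{(r_i)}$. Hence $\sS\mapsto\sS_C$ respects composition. Formula \eqref{eq:action} makes sense for any operator with coefficients in $R$.

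If $F$ satisfies (F1), then so does $\sS(\gamma)F$. Indeed, $w$ and the $D_i$ pull back to their analogues on a nodal expansion, and by (K) so does $\sS\cdot F$.

\begin{lem}\label{lem:wick}
Let $\sS,\sT$ be local operators, and let $\gamma_1,\gamma_2$ be even. Then $[\sS_C,\sT_C]$ is divisible by $w$, and on series satisfying \textup{(F1)},
\[
[\sS(\gamma_1),\sT(\gamma_2)]=\frac{[\sS_C,\sT_C]}{w}(\gamma_1\gamma_2).
\]
\end{lem}

\begin{proof}
By (K), $C^\sharp$ parametrizes nodal expansions with two smooth points $\sigma_1,\sigma_2$ such that every exceptional component contains one of them. This description is symmetric in the two points. They coincide along a divisor $\Delta\cong C$ with normal class $w$. A superscript $1$ or $2$ will denote pullback from $C$ by the corresponding point. By \eqref{eq:action}, $\sS(\gamma_1)\sT(\gamma_2)F$ is the pushforward from $C^\sharp$ to $B$ of
\[
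\gamma_1^1\gamma_2^2\;\sS_C^1(\bt^1,\partial_{\be})\;\sT_C^2(\bt^2+\be\Delta,\partial_{\be'})\;F(\bt+\be\sigma_1+\be'\sigma_2)\Big|_{\be=\be'=0}.
\]
Expand by the Leibniz rule. The term in which no derivative of $\sS_C$ acts on $\sT_C$ is the same for both orders of composition, so it cancels in the commutator.

Each $\partial/\partial\varepsilon_k$ acting on $\sT_C$ gives a factor $\Delta$. If a derivative in some $x_k^{i,a}$ acts on $\sT_C$, the term contains $D_i^1D_i^2=\Delta D_i^1$. So every remaining term is $\Delta$ times a class, and its pushforward is computed by restricting that class to $\Delta$. There $F$ depends only on $\be+\be'$, and any further factor $\Delta$ becomes $w$.

In the normal ordering of $\sS_C\sT_C$, the same terms occur, with factors $[u_k,t_k]=w$ and $D_iD_i=wD_i$ in place of $\Delta$ and $\Delta D_i^1$. Thus the remaining terms are those of $\sS_C\sT_C$ with one factor $w$ removed.
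\end{proof}

\begin{prop}\label{prop:angle}
\leavevmode
\begin{enumerate}[(i)]
\item The operators $\sS(\gamma)$ preserve $\cF$, and the $\sP_k(\gamma)$ supercommute.
\item The map $\Theta$ of \eqref{eq:Theta} is bijective and carries $\sP_{k+1}(\gamma_\mu)$ to $\partial/\partial\theta_k^\mu$.
\item For \textup{(S2)} and \textup{(S3)}, $\theta_k$ acts as multiplication by the series in $\bt'$ defined by \eqref{eq:inversion}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Property (F2) says that $u_k(\gamma)F$ is the derivative of $F$ in the direction $\tau_k(\gamma)$. By Lemma~\ref{lem:wick}, both operations have the same commutator with $\sS(\gamma_2)$, namely $(\partial\sS/\partial t_k)(\gamma\gamma_2)$. So (F2) is preserved. The second claim follows from Lemmas~\ref{lem:faithful} and~\ref{lem:wick}.

(ii) The coordinates $t_k(\gamma^\mu)$ of $\bt'$ and the dual derivatives $u_k(\gamma_\mu)$ act on $\cF$. Taylor's formula then gives $\cF=\cF_0[[\bt']]$. Give $t_k$ and $\theta_k$ weight $k+1$, and $x_k^{i,a}$ weight $k+a/r_i$. Both $\cF$ and $\cF_0[[\theta]]$ are the products of their weight spaces.

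Call the amount by which an operator monomial lowers the weight its degree, and set $\deg w=0$ and $\deg\zeta=1/r$. Every term of $y-\zeta^r$ has degree at most $-1$. The operator $\partial_\varphi$ lowers degrees, and the corrections to the leading term $-1/(wz)$ of the kernel in \eqref{eq:P} have negative degree. So a monomial of $\sP^{(r)}_{k+1}$ with $j\ge1$ factors $t,x,u,\partial$ has degree at most $k+3-2j$. Degree $k+1$ is reached only by $u_k$, whose coefficient is
\[
\Res\frac{\zeta^{r(k+1)}}{(k+1)!}\,\xi^{k,0}\,d\varphi=1 .
\]
Hence $\sP_{k+1}(\gamma_\mu)=u_k(\gamma_\mu)+(\text{terms of degree less than }k+1)$. It follows that $\Theta$ does not decrease weights, and that its weight-preserving part is the substitution $\bt'\mapsto\theta$. So $\Theta$ is bijective. The intertwining property follows from (i).

(iii) In both cases $\gamma^\mu\sP_C=\gamma^\mu\sP^{(\infty)}$. For (S2) this follows from \eqref{eq:SC}. For (S3) it holds because $\gamma^\mu$ kills $w$ and the $D_i$. In both cases $\bt\mapsto\bt'$ is a ring homomorphism. Put $\bar y(v)=v-\sum t'_lv^l/l!$. For $\gamma\in\fa$, Lemma~\ref{lem:wick} and \eqref{eq:Pinf} give
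\[
[\sP_{k+1}(\gamma),t'_l]=\gamma\,\partial_v^{l+1}\frac{\bar y^{k+1}}{(k+1)!}\Big|_{v=0},
\qquad\text{so}\qquad
[\sP_{k+1}(\gamma),\bar y(v)]=-\gamma\,\frac{\bar y^k}{k!}\,\partial_v\bar y .
\]
Let $\bar v(y)=y+\sum\bar\theta_ly^l/l!$ be the inverse series of $\bar y$. Applying the derivation $[\sP_{k+1}(\gamma),\cdot\,]$ to $\bar v(\bar y(v))=v$ yields $[\sP_{k+1}(\gamma),\bar\theta_l]=\delta_{kl}\gamma$. Since $\bar\theta_l$ vanishes at $\bt'=0$, we conclude that $\Theta(\bar\theta_lF)=\theta_l\,\Theta F$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Classification of the local constraints}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume (a), say $\sS=f(\sP_1,\sP_2,\dots)$. If $s+m\ge1$, Theorem~\ref{thm:eigen} and Proposition~\ref{prop:reduction} give
\[
\sS\cdot Z_d[\bet]=\pi^*\sum_{\lambda\vdash d}f\big(e_1(\lambda),e_2(\lambda),\dots\big)\,\chi^\lambda[\bet]\,Z_\lambda .
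\]
If $s=m=0$, apply this to $C^\sharp\to C$ with $\sigma$ as a section of order $1$. Such a section changes neither the potential nor $\sS_C$. So $\rho^*(\sS\cdot Z)=\pi^{\sharp*}\beta$ for some series $\beta$ over $H^*(C)$. Multiply by $\pi^{\sharp*}\omega$ and push forward along $\rho$. Since $\rho_*\pi^{\sharp*}=\pi^*\pi_*$, we get $\sS\cdot Z=\pi^*\pi_*(\omega\beta)$. This proves (b).

Statement (b) implies (c) because $\pi_*1=0$.

Assume (c), and apply it to $\OCap_r$ over $\PP^N$, for $1\le r\le\infty$ and all $N$. As the character table is invertible, $\pi_*(\sS\cdot Z_\lambda)=0$ for each $\lambda$. A class on a $\PP^1$-bundle with zero pushforward comes from the base, so it has the same restriction to $0$ and to $\infty$. By \eqref{eq:cap}, this means
\[
(\sS^{(r)}V_\lambda^{(r)})(\bt_0;w)\,V_\lambda^{(\infty)}(\bt_\infty;-w)
=V_\lambda^{(r)}(\bt_0;w)\,(\sS^{(\infty)}V_\lambda^{(\infty)})(\bt_\infty;-w).
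\]
Here $\bt_0=\bt+w\be$ and $\bt_\infty=\bt$ are independent variables over $\C(w)$. Setting $\bt_\infty=0$ gives $\sS^{(r)}V_\lambda^{(r)}=b_\lambda(w)V_\lambda^{(r)}$, with a polynomial $b_\lambda$ independent of $r$. Moreover
\[
b_\lambda(0)=f\big(e_1(\lambda),e_2(\lambda),\dots\big),\qquad\text{where}\quad f(u_0,u_1,\dots)=\sS\big|_{w=0,\ \bt=0}.
\]

Now take the universal curve over $\mathcal M_{g,1}$, relative to its section. Proposition~\ref{prop:reduction} and (c) give $Z_\lambda\,\pi_*b_\lambda(w)=0$, and $Z_\lambda$ is invertible by \eqref{eq:burnside}. For $j\ge1$, the classes $\pi_*w^j=(-1)^j\kappa_{j-1}$ have distinct degrees, and each is nonzero for large $g$ \cite{Mi}. So $b_\lambda$ is constant. Then $\sS-f(\sP_1,\sP_2,\dots)$ kills every $V_\lambda^{(r)}$, and it vanishes by Lemma~\ref{lem:faithful}. This proves (a). Since $f$ depends only on $\sS$ modulo $w$, the last assertion follows as well.
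\end{proof}

\subsection{The Virasoro constraints}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i), (ii)} and Corollary~\ref{cor:determine}]
Put $v(y)=y+\sum\theta_ky^k/k!$. By Proposition~\ref{prop:angle}(ii) and \eqref{eq:L}, $\Theta$ carries $\bL_n$ to the vector field in the variables $\theta$ that sends $v(y)$ to $-v(y)^{n+1}$. The commutator $[\bL_k,\bL_l]$ therefore sends $v(y)$ to $(l-k)v(y)^{k+l+1}$. This proves (i).

By Theorem~\ref{thm:all}, applied to all nodal expansions, $\sP_k(\gamma)Z=0$ in $\cF$ whenever $\pi_*\gamma=0$. Since $\pi_*\fa=0$, this proves (ii).

For (S1), $\bL_n$ is $-(n+1)!\,\partial/\partial\theta_{n+1}$ plus a vector field vanishing at $\theta=0$. If $F$ is killed by all $\bL_n$, the part of $\Theta F$ of lowest positive degree in $\theta$ is killed by all $\partial/\partial\theta_k$, so it is zero. The common kernel is thus $\Theta^{-1}(\cF_0)$. Since $\Theta F|_{\theta=0}=F|_{\bt'=0}$, the corollary follows.
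\end{proof}

\subsection{The case of a single curve}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
In the variables of \cite{HJ},
\[
t'_\ell=t^0_\ell+\sum_j\bar s^j_\ell\beta_j,\qquad t''_\ell=t^1_\ell\omega+\sum_js^j_\ell\alpha_j .
\]
A tilde denotes the dilaton shift, as in $\tilde t'_\ell=t'_\ell-\delta_{\ell,1}$. Any product of two of the classes $w,D_i$ vanishes, so Lemma~\ref{lem:first} gives
\[
\sP_C=\sP^{(\infty)}+\chi_{\log}\,\omega\,\sQ+\omega\sum_{i=1}^s\sR^{(r_i)},
\qquad\chi_{\log}=2-2g-m-\sum_{i=1}^s\Big(1-\frac1{r_i}\Big).
\]
Let $\bar y(v)=v-\sum t'_\ell v^\ell/\ell!$. By Proposition~\ref{prop:angle}(iii), $\bL_n=-\int_C\sP_C[G]$, where $G$ has coefficients in $\fa$ and
\[
G''(\bar y(v))=v^{n+1}.
\]
Adding an affine function to $G$ changes $\sP_C[G]$ by an element of $\fa$, whose integral is zero. So we may assume $G(-t'_0)=G'(-t'_0)=0$. We now compute the three terms.

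Since $t''_kt''_\ell=0$, we have
\[
G'(y_0)=G'(\bar y)-v^{n+1}\sum_\ell t''_\ell\frac{v^\ell}{\ell!},\qquad
\partial_vG'(\bar y)=-v^{n+1}\sum_{\ell\ge1}\tilde t'_\ell\frac{v^{\ell-1}}{(\ell-1)!}.
\]
Substitution in \eqref{eq:Pinf} shows that $-\int_C\sP^{(\infty)}[G]$ equals
\begin{equation}\label{eq:L1}
\delta_{n,-1}\int_Ct'_0t''_0+\sum_{\substack{\ell\ge0\\ \ell+n\ge0}}\Big((\ell)_{n+1}\,u_{\ell+n}(\tilde t'_\ell)+(\ell+1)_{n+1}\,u_{\ell+n}(t''_\ell)\Big).
\end{equation}
Here $u_k(\gamma)$ is the derivative in the direction $\tau_k(\gamma)$, and $\int t_0't_0''=\frac12\int t_0^2$ is the untwisted quadratic term of the string equation.

In the other two terms, the factor $\omega$ replaces $t_\ell$ and $t'_\ell$ by $t^0_\ell$, and $u_k$ by $\partial/\partial t^1_k$ for $k\ge0$. Then $G''(y_0)=v^{n+1}$ and $u_{-1}=t^0_0$. Extracting the coefficient of $v^{-1}$, we find
\begin{equation}\label{eq:L2}
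-\sQ[G]=\sum_{\ell\ge1}(\ell)_{n+1}(\fh_{\ell+n}-\fh_{\ell-1})\,\tilde t^0_\ell\,u_{\ell+n-1}
+\frac12\sum_{\substack{p,q\ge-1\\p+q=n-2}}(p+1)!\,(q+1)!\,u_pu_q
\end{equation}
and
\begin{equation}\label{eq:L3}
\begin{aligned}
-\sR^{(r)}[G]={}&\sum_{\ell,a}\Big(\ell+\frac ar\Big)_{n+1}x_\ell^a\,\partial^a_{\ell+n}
+\frac r2\sum_a\sum_{\substack{p,q\ge0\\p+q=n-1}}\Big(\frac ar\Big)_{p+1}\Big(1-\frac ar\Big)_{q+1}\partial_p^a\partial_q^{r-a}\\
&+\frac{\delta_{n,-1}}{2r}\sum_ax_0^ax_0^{r-a}+\delta_{n,0}\,\frac{r^2-1}{24r},
\end{aligned}
\end{equation}
with $\partial^a_{-1}=0$. Thus $\bL_n$ is the sum of \eqref{eq:L1}, $\chi_{\log}$ times \eqref{eq:L2}, and one copy of \eqref{eq:L3} for each orbifold point. This is, term by term, the operator $L_n$ of \cite[\S1.4]{HJ}. The summands of \eqref{eq:L2} containing $u_{-1}$ give its terms $n!\,t^0_0\,\partial/\partial t^1_{n-1}$ for $n\ge1$ and $\frac12(t_0^0)^2$ for $n=0$.
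\end{proof}

\appendix

\section{The dressing operator}\label{app:dressing}

Identify $\underline k$ with $\zeta^{-k-1/2}$, and let $h=-\zeta\partial_\zeta-\frac12$, so that $h\underline k=k\underline k$. Let $\mathcal D$ be the algebra of series $\sum_{n\le n_0}f_n(h)\zeta^n$ with $f_n\in\C[w][h]$, in which $\zeta f(h)=f(h+1)\zeta$. It has the derivation $M'=\partial M/\partial h=[\log\zeta,M]$. We write $\widehat M$ for the normally ordered action of $M$ on the wedge space. The map $M\mapsto\widehat M$ preserves brackets up to scalars, and exactly on series with only negative powers of $\zeta$. Put
\[
\sE_n(z)=e^{z(h+n/2)}\zeta^n,\qquad X=\zeta^r+h,\qquad
\sD=(\partial_\varphi\zeta)\,\partial_\zeta+\tfrac12\partial_\zeta(\partial_\varphi\zeta).
\]
Then $\cE_n(z)$ differs from $\widehat{\sE_n(z)}$ by a scalar, and $\sD$ is the action of $\partial_\varphi$ on half-densities. From $X=e^{\zeta^r/r}he^{-\zeta^r/r}$ and $[\zeta^r/r,\sE_n(z)]=z\cS(rz)\sE_{n+r}(z)$ we get
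\begin{equation}\label{eq:ezX}
e^{zX}=\sum_{j\ge0}\frac{(z\cS(rz))^j}{j!}\,\sE_{rj}(z).
\end{equation}
The first equation in the next lemma is the dressing equation of \cite{Ta}. The second normalizes its solution.

\begin{lem}\label{lem:W}
There is $W=1+\sum_{j\ge1}W_j(h)\zeta^{-rj}\in\mathcal D$ with
\[
XW-wW'=W\zeta^r,\qquad W'=W\sD .
\]
In particular, $W^{-1}XW=\zeta^r+w\sD$.
\end{lem}

\begin{proof}
The first equation reads $W_{j+1}(h+r)-W_{j+1}(h)=wW_j'-hW_j$, with $W_0=1$. It can be solved recursively in polynomials, and $W_1'=\frac12-\frac hr$.

Put $N=W^{-1}W'$, so that $W^{-1}XW=\zeta^r+wN$. Differentiating this gives $wN'=1+[\zeta^r,N]$. The operator $\sD$ satisfies the same equation, since $[\varphi,\sD]=-1$. So $M=N-\sD$ satisfies $[\zeta^r,M]=wM'$. If some coefficient of $M$ depended on $h$, the highest such coefficient would be a nonconstant polynomial of period $r$. Hence $M$ is a series in $\zeta^{-r}$ alone.

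Both $N$ and $\sD$ begin with $(\frac12-\frac hr)\zeta^{-r}$, so $M=O(\zeta^{-2r})$. Therefore $M=-\partial_\varphi f$ for some $f\in\zeta^{-r}\C[w][[\zeta^{-r}]]$. Replacing $W$ by $We^f$ preserves the first equation and turns $N$ into $e^{-f}Ne^f=N+\partial_\varphi f=\sD$.
\end{proof}

\begin{lem}\label{lem:oneparticle}
If each $\cE_n$ in $A_a(z)$ is replaced by $\sE_n$, the result is $W\xi_a(z)W^{-1}$.
\end{lem}

\begin{proof}
Write $W_{[\kappa]}$ for $W$ with $h$ replaced by $h-\kappa$. We claim that
\[
e^{zX}=e^{wz^2/2}\,W\,e^{z\zeta^r}\,W_{[wz]}^{-1}.
\]
Indeed, Lemma~\ref{lem:W} gives $\zeta^rW^{-1}-w(W^{-1})'=W^{-1}X$. Hence the $z$-derivative of the right side is the right side times $X$, and both sides equal $1$ at $z=0$.

Let $b\ge0$ be an integer and $n=a-rb$. Multiply the identity on the right by $b!\,z^{-b}e^{zn/2}\zeta^n$, and use \eqref{eq:ezX} and $\sE_{l}(z)\,e^{zn/2}\zeta^n=\sE_{l+n}(z)$. With $\kappa=wz+a-rb$, we get
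\[
\cS(rz)^b\sum_{j\in\Z}\frac{(z\cS(rz))^j}{(1+b)_j}\,\sE_{rj+a}(z)
=e^{z\kappa/2}\,W\Big(\sum_{j\in\Z}\frac{z^j\zeta^{rj+a}}{(1+b)_j}\Big)W_{[\kappa]}^{-1}.
\]
On each side, the coefficient of $z^i\zeta^l$ is a finite sum. It is rational in $b$, with poles only at negative integers. So the identity holds for indeterminate $b$. For fixed $l$ the exponents of $z$ are bounded below, so we may substitute $b=(wz+a)/r$. Then $\kappa=0$, and multiplying by $c_a(z)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dressing}]
Let $\WW=\exp\widehat{\log W}$. Its exponent raises the energy, so $\WW$ acts invertibly on covectors of bounded energy and fixes $\langle0|$. We work on the whole wedge space. We first prove the two identities up to scalars, and then determine the scalars.

\smallskip\noindent\emph{The identities up to scalars.}
For the first identity this is Lemma~\ref{lem:oneparticle}. By Lemma~\ref{lem:W}, the left side of the second is $\widehat M$ plus a scalar, where $M=e^{z(\zeta^r+w\sD)}$. Let
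\[
\psi=(\partial_\varphi\zeta)^{1/2}\sum_k\psi_k\zeta^{k-1/2},\qquad
\psi^*=(\partial_\varphi\zeta)^{1/2}\sum_k\psi_k^*\zeta^{-k-1/2}
\]
be the fermion fields in the coordinate $\varphi$. In this coordinate $\sD=\partial_\varphi$, and
\[
\widehat M=\Res\no{\psi\cdot M\psi^*}\,d\varphi,\qquad
(M\psi^*)(\varphi)=\exp\Big(\frac1w\int_\varphi^{\varphi+wz}\zeta^r\,d\varphi\Big)\psi^*(\varphi+wz).
\]
Shifts of $\varphi$ are Taylor series in $z$, and they do not change residues. The boson--fermion correspondence \cite[Chapter~14]{Kac} expresses the product $\psi(\varphi_1)\psi^*(\varphi_2)$ as
\[
\Psi(\varphi_1,\varphi_2)=\frac{\sqrt{\partial_\varphi\zeta_1\cdot\partial_\varphi\zeta_2}}{\zeta_1-\zeta_2}\ \no{\exp\int_{\varphi_2}^{\varphi_1}\jmath\,d\varphi},
\]
and this differs from the normally ordered product by a scalar. Put $\varphi_\pm=\varphi\pm wz/2$ and $\Xi=\exp\big(w^{-1}\int_{\varphi_-}^{\varphi_+}\zeta^r\,d\varphi\big)$. Since $w^{-1}\int_{\varphi_-}^{\varphi_+}=z\cS(wz\partial_\varphi)$, we have
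\[
\Pi(z)=\Res\ \Xi\,\Psi(\varphi_-,\varphi_+)\,d\varphi .
\]
After the shift $\varphi\mapsto\varphi+wz/2$, this is $\widehat M$ plus a scalar.

\smallskip\noindent\emph{The scalars.}
Identify the subspace of charge $c$ with that of charge zero by translation. The matrix entries of all our operators are then polynomials in $c$, and
\[
\partial_c\cE_n(z)=z\,\cE_n(z),\qquad\partial_c\alpha_n=\delta_{n,0}.
\]
In particular, $\partial_c$ lifts the derivation $'$ on series with only negative powers of $\zeta$. So $\WW^{-1}\partial_c\WW=\widehat{\sD}$ by Lemma~\ref{lem:W}. Put $\nabla=\partial_c+[\widehat{\sD},\cdot\,]$. Then $\nabla(\WW^{-1}O\WW)=\WW^{-1}(\partial_cO)\WW$, so the left sides of both identities satisfy $\nabla O=zO$. A scalar series satisfying this equation is zero. It therefore suffices to check the equation for the right sides.

We have $[\widehat{\sD},\alpha[f]]=\alpha[\partial_\varphi f]$, with no scalar term, because $\widehat{\sD}$ is a combination of the Sugawara operators $\frac12\sum_i\no{\alpha_i\alpha_{n-i}}$. The coefficient of $\zeta^0$ in $\xi_a(z)$ is $\delta_{a,0}$. By \eqref{eq:xiode},
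\[
\nabla\alpha[\xi_a(z)]=z\,\alpha[\xi_a(z)]+\delta_{a,0},
\]
as required. Next, $[\widehat{\sD},\psi]=-\partial_\varphi\psi$ and $[\widehat{\sD},\psi^*]=-\partial_\varphi\psi^*$, so
\[
\nabla\Psi=\big(\log(\zeta_1/\zeta_2)-\partial_{\varphi_1}-\partial_{\varphi_2}\big)\Psi .
\]
Integration by parts gives
\[
\nabla\Pi(z)=\Res\Big(\log\frac{\zeta_-}{\zeta_+}+\frac{\zeta_+^r-\zeta_-^r}{w}\Big)\,\Xi\,\Psi(\varphi_-,\varphi_+)\,d\varphi
=\frac{\varphi_+-\varphi_-}{w}\,\Pi(z)=z\,\Pi(z).\qedhere
\]
\end{proof}

\end{document}
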